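\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Jp}{J^{\perp}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Stable Minimal Disks in 4-Manifolds\\ of Positive Isotropic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the size of stable minimal surfaces in Riemannian 4-manifolds with isotropic curvature at least $\sigma>0$. Gromov and Schoen conjectured that the radius of a stable minimal disk is then at most a constant multiple of $1/\sqrt{\sigma}$, and Chow and Wang have recently shown that the conjecture fails without further assumptions. We prove the conjectured bound whenever the sum of the two lowest Ricci eigenvalues is at least $-\tau\sigma$ with $\tau<3$, and in particular under nonnegative Ricci curvature. We show that no bound holds for $\tau=3$. It follows that, for $\tau<3$, the systole of a stable minimal surface is bounded independently of its genus.

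We also extend the theorem of Fischer-Colbrie and Schoen to codimension two: in a 4-manifold of nonnegative isotropic and Ricci curvature, a complete minimal surface with stable universal cover is superminimal. No assumption is made on its conformal type, curvature or area growth. The proofs rest on a pair of positive functions, attached to the two isotropic parts of the second fundamental form, which replaces the positive Jacobi field of the codimension one theory.
\end{abstract}

\section{Introduction}

A basic principle in the theory of minimal surfaces is that positive ambient curvature forces stable surfaces to be small, while nonnegative curvature forces the complete ones to be special. In dimension three both phenomena are governed by the scalar curvature. Schoen and Yau \cite{SY} bounded the distance from any point of a two-sided stable minimal surface to its boundary in terms of a positive lower bound for the scalar curvature (see also \cite[\S 10]{GL}). Fischer-Colbrie and Schoen \cite{FCS} described the complete two-sided stable minimal surfaces under nonnegative scalar curvature, and showed that they are totally geodesic if the Ricci curvature is nonnegative.

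In higher codimension, the work of Micallef and Moore \cite{MM} singled out the isotropic curvature. For an orthonormal 4-frame $\{e_1,\dots,e_4\}$ of a Riemannian manifold, this is the number
$$I(e_1,e_2,e_3,e_4)=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}.$$
Gromov \cite[\S 3]{Gr} and Schoen conjectured that if $I\geq\sigma>0$, then every point of a stable minimal disk lies within intrinsic distance $C/\sqrt{\sigma}$ of the boundary (cf. \cite[Conjecture 1.3]{CW}). Several results point in this direction. Micallef and Moore excluded stable minimal spheres, and Fraser \cite{Fr} excluded large stable tori. Fraser and Schoen \cite{FS} bounded the systole of stable tori. In dimension four, M.~Li \cite{Li} excluded complete stable surfaces that are uniformly conformally equivalent to the plane.

All these results concern surfaces whose universal cover is not of hyperbolic type, and it has recently become clear that the hyperbolic case is different. Chow and Wang \cite{CW} disproved the Gromov--Schoen conjecture. C.~Li and Wang \cite{LW} proved that a closed oriented stable minimal surface of genus $k\geq1$ has systole at most $32(1+\log 4k)/\sqrt{\sigma}$, and that the logarithm cannot be removed. This leaves the problem of finding the curvature conditions under which the conjectured radius bound is true.

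In this paper, we solve this problem for 4-manifolds in terms of a lower bound for the Ricci curvature. We consider 4-manifolds $N$ such that
\begin{equation}\label{C}
I(e_1,e_2,e_3,e_4)\geq\sigma\qquad\text{and}\qquad \Ric(e_1,e_1)+\Ric(e_2,e_2)\geq-\tau\sigma
\end{equation}
for every orthonormal frame. Minimal surfaces are always assumed to be immersed, that is, free of branch points. Our first result is the following.

\begin{theorem}\label{Rad}
Let $N$ be a Riemannian 4-manifold satisfying \eqref{C} for constants $\sigma>0$ and $-1\leq\tau<3$. If $f\colon D\to N$ is a stable minimal immersion of a closed disk, then
$$\dist_D(p,\partial D)\leq R(\sigma,\tau):=\frac{4\sqrt{2}\,\pi}{(3-\tau)\sqrt{\sigma}}\qquad\text{for every } p\in D.$$
On the other hand, there is a 4-manifold satisfying \eqref{C} with $\sigma>0$ and $\tau=3$ that contains stable minimal disks of arbitrarily large radius.
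\end{theorem}

One may take $\tau=0$ if the Ricci curvature is nonnegative, and $\tau=-1$ if the sectional curvature is nonnegative. Thus the Gromov--Schoen bound holds with a universal constant in both classes. Positive Ricci curvature alone gives no bound, as the universal cover of a smooth curve of degree at least three in $\C P^2$ shows. The manifold $N$ is not assumed to be complete, and the example with $\tau=3$ is not complete. It is the range of $\tau$, and not the value of $R(\sigma,\tau)$, that we claim to be optimal.

For surfaces of arbitrary topology we obtain a systolic inequality. Under the hypothesis \eqref{C}, it removes the dependence on the genus from the estimate of \cite{LW}, and it also applies to noncompact and nonorientable surfaces.

\begin{theorem}\label{Sys}
Let $N$ be a Riemannian 4-manifold satisfying \eqref{C} for constants $\sigma>0$ and $-1\leq\tau<3$, and let $f\colon M\to N$ be a complete stable minimal surface. Then every point of $M$ lies on a noncontractible loop of length at most $2R(\sigma,\tau)$.
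\end{theorem}

Next we turn to nonnegative curvature. Micallef \cite{Mi} proved that a complete, oriented, parabolic stable minimal surface in $\R^4$ is holomorphic. Parabolicity has just been removed by Y.~Li, Wu and Zhou \cite{LWZ}, by an argument that depends on the position vector of $\R^4$. In higher codimension stability does not pass to covering spaces, and Schoen \cite{Sc} proposed to study surfaces that are stable on all finite covers; see \cite{FS,LW} for results on closed and parabolic surfaces of this kind. Since fundamental groups of surfaces are residually finite, such surfaces have stable universal cover. The following theorem needs only this weaker property. It holds for surfaces of any conformal type, in ambient spaces without any symmetry.

\begin{theorem}\label{FCS}
Let $N$ be a Riemannian 4-manifold with nonnegative isotropic and Ricci curvature, or more generally, one satisfying \eqref{C} for a function $\sigma\geq0$ and a constant $-1\leq\tau<3$. Let $f\colon M\to N$ be a complete minimal surface whose lift to the universal cover is stable. Then the lift is superminimal. More precisely, for suitable orientations of its tangent and normal bundles, with complex structures $J$ and $\Jp$, its second fundamental form satisfies
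$$\alpha(JX,Y)=\Jp\alpha(X,Y),$$
and $I(X,JX,\xi,\Jp\xi)=0$ for all unit tangent vectors $X$ and unit normal vectors $\xi$.
\end{theorem}

Siu and Yau \cite{SiY} proved that stable minimal spheres in K\"ahler manifolds of positive bisectional curvature are complex curves. In complex dimension two we obtain a noncompact version.

\begin{corollary}\label{Kah}
In a K\"ahler surface of positive holomorphic bisectional curvature, a complete minimal surface has stable universal cover if and only if it is a complex curve.
\end{corollary}

The proofs in codimension one start from a positive solution of the Jacobi equation. In codimension two, stability yields a magnetic Schr\"odinger operator on the normal bundle (cf. \cite{MW}), whose solutions are complex and in general have zeros. Our main tool is Theorem \ref{Pot}. Using an obstacle problem, we find on any stable disk a nowhere-vanishing solution $u$, together with a stream function $\psi$ of its current, such that both functions $|u|^2/2\pm\psi$ are positive. Their logarithms are superharmonic, and they control the two isotropic parts of the second fundamental form separately. Similar combinations appear in the maximum principle arguments of Jaffe and Taubes \cite{JT} for abelian vortices. Once these functions are available, we examine shortest curves of a conformal metric, following the method of Schoen--Yau \cite{SY} and Fischer-Colbrie \cite{FC}. The value $\tau=3$ corresponds to the threshold $1/4$ in the scalar theory of Castillon \cite{Ca}.

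The paper is organized as follows: In Section \ref{s2}, we reduce stability to an intrinsic condition on a pair of functions. In Section \ref{s3}, we construct the potentials of such a pair and derive the differential inequalities that they satisfy. Section \ref{s4} contains the proofs of Theorems \ref{Rad} and \ref{Sys}, and the example for $\tau=3$. In Section \ref{s5}, we treat complete surfaces and prove Theorem \ref{FCS} and Corollary \ref{Kah}.

\section{Preliminaries}\label{s2}

All manifolds are smooth and connected, and complete surfaces have no boundary. We write $R_{ijkl}=\<R(e_i,e_j)e_l,e_k\>$ for the curvature tensor of $N$, so that $R_{ijij}$ is a sectional curvature. For a Riemannian surface $(M,g)$ we denote by $K$ the Gaussian curvature, by $dM$ the area element, by $\star$ the Hodge operator, and by $\Delta=\operatorname{div}\operatorname{grad}$ the Laplacian. The set of points at distance at most $L$ from $p\in M$ is denoted by $B_L(p)$. A \emph{disk in $M$} is a compact domain with smooth boundary that is diffeomorphic to the closed unit disk.

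\subsection{The Isotropic Parts of the Second Fundamental Form}

Let $f\colon M\to N$ be a simply-connected minimal surface in a 4-manifold. We orient its tangent and normal bundles, and denote their complex structures by $J$ and $\Jp$. Let $\{e_1,e_2\}$ and $\{e_3,e_4\}$ be positively oriented orthonormal frames of these bundles, and set
$$\alpha_{ij}=\alpha(e_i,e_j),\qquad \Hh^{\pm}=\alpha_{11}\pm\Jp\alpha_{12},\qquad I^{\pm}=I(e_1,e_2,e_3,\pm e_4).$$
The vectors $\Hh^{\pm}$ represent the two isotropic parts of $\alpha$. Since $\alpha_{22}=-\alpha_{11}$, we have $\Hh^{\pm}=0$ if and only if $\alpha(JX,Y)=\pm\Jp\alpha(X,Y)$ for all $X,Y$. The normal curvature is $K_N=\<R^{\perp}(e_1,e_2)e_4,e_3\>$. We define smooth functions on $M$ by
$$V=|\alpha_{11}|^2+|\alpha_{12}|^2+\frac12\sum_{i=1}^2\sum_{a=3}^4R_{iaia},\qquad P_{\pm}=V\mp K_N.$$
Reversing the orientation of the normal bundle interchanges $P_+$ and $P_-$.

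\begin{lemma}\label{PP}
We have
$$P_{\pm}=|\Hh^{\pm}|^2+\tfrac12I^{\pm}\qquad\text{and}\qquad 2K+P_++P_-=\Ric(e_1,e_1)+\Ric(e_2,e_2).$$
In particular, \eqref{C} implies that
\begin{equation}\label{Ci}
P_{\pm}\geq\sigma/2\qquad\text{and}\qquad 2K+P_++P_-\geq-\tau\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The Gauss and Ricci equations read
$$K=R_{1212}-|\alpha_{11}|^2-|\alpha_{12}|^2,\qquad K_N=R_{1234}+2\<\Jp\alpha_{11},\alpha_{12}\>.$$
Since $|\Hh^{\pm}|^2=|\alpha_{11}|^2+|\alpha_{12}|^2\mp2\<\Jp\alpha_{11},\alpha_{12}\>$, the Ricci equation gives the first identity. The Gauss equation gives $2K+2V=2R_{1212}+\sum_{i,a}R_{iaia}$, which is the second.
\end{proof}

\subsection{Stable Pairs}

A minimal surface is \emph{stable} if
$$Q(\xi)=\int_M\Big(|\nabla^{\perp}\xi|^2-|A_{\xi}|^2-\sum_{i=1}^2\<R(e_i,\xi)\xi,e_i\>\Big)\geq0$$
for every normal field $\xi$ with compact support in the interior, where $A_\xi$ is the shape operator.

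Let $M$ be a noncompact, simply-connected, oriented Riemannian surface without boundary, and let $P_+,P_-$ be smooth nonnegative functions on $M$. Set
$$V=\tfrac12(P_++P_-),\qquad F=\tfrac12(P_+-P_-),$$
choose a real 1-form $\omega$ with $d\omega=F\,dM$, and write $Du=du+i\omega u$. We call $(P_+,P_-)$ a \emph{stable pair} if
\begin{equation}\label{St}
\int_M|Du|^2\geq\int_MV|u|^2\qquad\text{for all } u\in C_c^{\infty}(M;\C).
\end{equation}
This does not depend on the choice of $\omega$, because any two choices differ by an exact form. Whenever we speak of a stable pair, the surface $M$ is understood to be as above.

\begin{lemma}\label{SP}
Let $f\colon M\to N$ be a noncompact, simply-connected stable minimal surface without boundary. If $N$ has nonnegative isotropic curvature, then the functions $P_{\pm}=V\mp K_N$ form a stable pair.
\end{lemma}

\begin{proof}
They are nonnegative by Lemma \ref{PP}. Since $M$ is contractible, there is a global unit normal field $e_3$. Put $e_4=\Jp e_3$ and $\omega=\<\nabla^{\perp}e_3,e_4\>$, so that $d\omega=-K_N\,dM=F\,dM$. For $u=u_1+iu_2$ and $\xi=u_1e_3+u_2e_4$ we have $|\nabla^{\perp}\xi|=|\nabla^{\perp}\Jp\xi|=|Du|$. Adding the second variations of $\xi$ and $\Jp\xi$ as in \cite{MW}, we obtain
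$$0\leq Q(\xi)+Q(\Jp\xi)=2\int_M\big(|Du|^2-V|u|^2\big).\qedhere$$
\end{proof}

\section{The Potentials of a Stable Pair}\label{s3}

\subsection{Existence}

The following theorem is the analytic core of the paper.

\begin{theorem}\label{Pot}
Let $(P_+,P_-)$ be a stable pair on $M$ and let $\Omega$ be a disk in $M$. There exist smooth positive functions $\Theta_+,\Theta_-$ on $\inter\Omega$ such that
\begin{equation}\label{Th}
\Delta\Theta_{\pm}=\frac{|d\Theta_{\pm}|^2}{\Theta_++\Theta_-}-P_{\pm}(\Theta_++\Theta_-).
\end{equation}
\end{theorem}

We call such functions \emph{potentials} of the pair on $\Omega$. They remain potentials when both are multiplied by the same positive constant.

To find them, we minimize the quadratic form in \eqref{St} among functions $\rho e^{i\beta}$ with $\rho\geq1$. Let $\mathcal{A}$ be the set of pairs $(\rho,\beta)$ of real functions in $H^1(\Omega)$ such that
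$$\rho\geq1,\qquad\rho-1\in H^1_0(\Omega),\qquad\rho\,d\beta\in L^2.$$
No boundary condition is imposed on $\beta$. For $(\rho,\beta)\in\mathcal{A}$ we write $\eta=d\beta+\omega$ and define
$$E(\rho,\beta)=\int_{\Omega}\big(|d\rho|^2+\rho^2|\eta|^2-V\rho^2\big).$$

\begin{lemma}\label{Min}
The functional $E$ attains its minimum on $\mathcal{A}$. For a minimizer $(\rho,\beta)$ the function $\rho$ is bounded, and
\begin{align}
\int_{\Omega}\big(\<d\rho,d\phi\>+\rho|\eta|^2\phi-V\rho\phi\big)&\geq0\qquad\text{for all } 0\leq\phi\in H^1_0\cap L^{\infty},\label{EL1}\\
\int_{\Omega}\rho^2\<\eta,d\phi\>&=0\qquad\text{for all }\phi\in H^1.\label{EL2}
\end{align}
\end{lemma}

\begin{proof}
Let $\varepsilon\geq0$ be the first Dirichlet eigenvalue of $D^*D-V$ on $\Omega$. If $\varepsilon=0$, then a first eigenfunction, extended by zero, is a null vector of the nonnegative form \eqref{St}. It is therefore a solution of $D^*Du=Vu$ on $M$ that vanishes on the nonempty open set $M\smallsetminus\Omega$. This contradicts unique continuation \cite{Ar}, and so $\varepsilon>0$.

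Let $(\rho,\beta)\in\mathcal{A}$. By truncating $\rho$, one sees that $u_0=(\rho-1)e^{i\beta}$ belongs to $H^1_0$, with $|Du_0|^2=|d\rho|^2+(\rho-1)^2|\eta|^2$. Hence
$$E(\rho,\beta)=\int_{\Omega}\big(|Du_0|^2-V|u_0|^2\big)+\int_{\Omega}(2\rho-1)(|\eta|^2-V)\geq\varepsilon\int_{\Omega}(\rho-1)^2-\int_{\Omega}(2\rho-1)V.$$
Thus $E$ is bounded below, and $\rho_n$ is bounded in $L^2$ along a minimizing sequence $(\rho_n,\beta_n)$. By the definition of $E$, so are $d\rho_n$ and $\rho_n\eta_n$, and then also $d\beta_n$, because $\rho_n\geq1$. We normalize $\beta_n$ to have mean value zero. A subsequence of $(\rho_n,\beta_n)$ then converges to some $(\rho,\beta)$, weakly in $H^1$ and strongly in $L^2$, and $\rho_n\eta_n\to\rho\eta$ weakly in $L^2$. By lower semicontinuity, $(\rho,\beta)\in\mathcal{A}$ is a minimizer.

Let $b\in H^2(\Omega)\subset L^{\infty}(\Omega)$ solve $-\Delta b=V\rho$ with $b=1$ on $\partial\Omega$. Since $V\geq0$, we have $b\geq1$. Therefore $\phi=\max(\rho-b,0)$ lies in $H^1_0$ and satisfies $\phi\leq\rho-1$, so that $(\rho-s\phi,\beta)\in\mathcal{A}$ for $0\leq s\leq1$. Differentiating $E$ at $s=0$ gives
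$$\int_{\Omega}\<d\rho,d\phi\>\leq\int_{\Omega}V\rho\phi=\int_{\Omega}\<db,d\phi\>,$$
that is, $\int|d\phi|^2\leq0$. Hence $\rho\leq b$. Finally, \eqref{EL1} and \eqref{EL2} follow from the variations $(\rho+s\phi,\beta)$ with $s\geq0$, and $(\rho,\beta+s\phi)$ with $s\in\R$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{Pot}:}
If $V\equiv0$ on $\Omega$, then positive constants solve \eqref{Th}. Assume that $V\not\equiv0$ on $\Omega$, and let $(\rho,\beta)$ be a minimizer.

By \eqref{EL2}, the $L^2$-form $\rho^2\eta$ is orthogonal to all exact forms. Since $\Omega$ is a disk, the Hodge decomposition provides $\psi\in H^1_0(\Omega)$ with
$$\rho^2\eta=-\star d\psi.$$
The equation $d\eta=F\,dM$ now becomes
\begin{equation}\label{psi}
\int_{\Omega}\rho^{-2}\<d\psi,d\phi\>=\int_{\Omega}F\phi\qquad\text{for all }\phi\in H^1_0.
\end{equation}
This equation is uniformly elliptic, so $\psi$ is bounded (cf. \cite[Thm. 8.15]{GT}). We set
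$$\Theta_{\pm}=\tfrac12\rho^2\pm\psi\in H^1\cap L^{\infty}.$$
Then $\Theta_++\Theta_-=\rho^2$ and $\Theta_{\pm}-1/2\in H^1_0$. Moreover,
$$\rho^{-2}|d\Theta_{\pm}|^2=|d\rho|^2\pm2\rho^{-1}\<d\rho,d\psi\>+\rho^2|\eta|^2.$$
Let $0\leq\phi\in H^1_0\cap L^{\infty}$. We test \eqref{EL1} with $\rho\phi$ and \eqref{psi} with $\pm\rho^2\phi$. Adding the results yields
\begin{equation}\label{weak}
\int_{\Omega}\big(\<d\Theta_{\pm},d\phi\>+\rho^{-2}|d\Theta_{\pm}|^2\phi\big)\geq\int_{\Omega}P_{\pm}\rho^2\phi.
\end{equation}

We claim that $\Theta_{\pm}\geq1/2$, and that the constraint $\rho\geq1$ is inactive in the interior. Put $w_{\pm}=e^{-1/2}-e^{-\Theta_{\pm}}\in H^1_0\cap L^\infty$. Replacing $\phi$ by $e^{-\Theta_{\pm}}\phi$ in \eqref{weak} and using $\rho\geq1$, we find a constant $c>0$ such that
$$\int_{\Omega}\<dw_{\pm},d\phi\>\geq\int_{\Omega}e^{-\Theta_{\pm}}\big((1-\rho^{-2})|d\Theta_{\pm}|^2+P_{\pm}\rho^2\big)\phi\geq c\int_{\Omega}P_{\pm}\phi.$$
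Let $v_{\pm}$ be the smooth solution of $-\Delta v_{\pm}=cP_{\pm}$ that vanishes on $\partial\Omega$. Since $P_{\pm}\geq0$, the weak maximum principle gives $w_{\pm}\geq v_{\pm}\geq0$. It follows that $\Theta_{\pm}\geq1/2$, and then that $\Theta_{\pm}-1/2\geq w_{\pm}\geq v_{\pm}$. Consequently
$$\rho^2\geq1+v_++v_-.$$
As $V\not\equiv0$, the strong maximum principle shows that $v_++v_->0$ on $\inter\Omega$. This proves the claim.

Therefore, if $\phi\in H^1\cap L^{\infty}$ has compact support in $\inter\Omega$, then $(\rho+s\phi,\beta)\in\mathcal{A}$ for all small $|s|$. So \eqref{EL1}, and with it \eqref{weak}, is an equality for such $\phi$, regardless of its sign.

Let $u=\rho e^{i\beta}$. Every $\chi\in C_c^{\infty}(\inter\Omega;\C)$ can be written as $\chi=(\phi_1+i\rho\phi_2)e^{i\beta}$ with real, compactly supported $\phi_1,\phi_2\in H^1\cap L^{\infty}$, and
$$\Real\big(\<Du,\overline{D\chi}\>-Vu\bar\chi\big)=\<d\rho,d\phi_1\>+\rho|\eta|^2\phi_1-V\rho\phi_1+\rho^2\<\eta,d\phi_2\>.$$
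The integral of the right-hand side vanishes. Hence $u$ is a weak solution of the linear equation $D^*Du=Vu$, and is smooth on $\inter\Omega$. Since $|u|\geq1$, so are $\rho$, $\eta$ and $\psi$. The equality in \eqref{weak} is then \eqref{Th}.
\qed

\subsection{Differential Inequalities}

Given potentials $\Theta_{\pm}$, we use the following notation in the rest of the paper:
$$x_{\pm}=\log\Theta_{\pm},\qquad q_{\pm}=\frac{\Theta_{\pm}}{\Theta_++\Theta_-},\qquad m=4q_+q_-,\qquad h=\log\frac{\Theta_+\Theta_-}{\Theta_++\Theta_-}.$$
Notice that $q_++q_-=1$ and $0<m\leq1$, and that
\begin{equation}\label{alg}
h\leq\min(x_+,x_-)\leq h+\log2,\qquad e^{2h-x_+-x_-}=m/4.
\end{equation}

\begin{lemma}\label{DI}
The functions $x_+$, $x_-$ and $e^{h/2}$ are superharmonic. Moreover,
\begin{align}
-\Delta(x_++x_-)&\geq|dh|^2+\frac{P_+}{q_+}+\frac{P_-}{q_-},\label{DI1}\\
-\Delta h&\geq\frac12|dh|^2+P_+\frac{\Theta_-}{\Theta_+}+P_-\frac{\Theta_+}{\Theta_-}.\label{DI2}
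\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{Th} is equivalent to
\begin{equation}\label{log}
-\Delta x_{\pm}=q_{\mp}|dx_{\pm}|^2+P_{\pm}/q_{\pm},
\end{equation}
so $x_\pm$ is superharmonic. We have
$$dh=q_-dx_++q_+dx_-,\qquad dq_+=-dq_-=q_+q_-(dx_+-dx_-).$$
By convexity, $|dh|^2\leq q_-|dx_+|^2+q_+|dx_-|^2$, and \eqref{DI1} follows from \eqref{log}. Next,
\begin{align*}
-\Delta h&=-q_-\Delta x_+-q_+\Delta x_-+q_+q_-|dx_+-dx_-|^2\\
&\geq|q_-dx_+|^2+|q_+dx_-|^2+P_+\frac{q_-}{q_+}+P_-\frac{q_+}{q_-},
\end{align*}
which implies \eqref{DI2}. Finally, $\Delta e^{h/2}=\frac12e^{h/2}(\Delta h+\frac12|dh|^2)\leq0$.
\end{proof}

\section{The Size of Stable Minimal Surfaces}\label{s4}

\subsection{A Conformal Metric of Nonnegative Curvature}

Let $(P_+,P_-)$ be a stable pair satisfying \eqref{Ci} for a function $\sigma\geq0$ and a constant $-1\leq\tau<3$. Given potentials on a disk $\Omega$, we define on $\inter\Omega$ the metric
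\begin{equation}\label{hat}
\hat g=e^{2\Gamma}g,\qquad\text{where}\qquad\Gamma=t(x_++x_-),\qquad t=\frac{5+\tau}{8}\in\Big[\frac12,1\Big).
\end{equation}

\begin{lemma}\label{Curv}
The Gaussian curvature $\hat K$ of $\hat g$ satisfies
$$e^{2\Gamma}\hat K\geq t|dh|^2+\frac{(3-\tau)\sigma}{4m}.$$
\end{lemma}

\begin{proof}
Since $e^{2\Gamma}\hat K=K-\Delta\Gamma$, inequality \eqref{DI1} gives
$$e^{2\Gamma}\hat K-t|dh|^2\geq\frac12(2K+P_++P_-)+\Big(\frac{t}{q_+}-\frac12\Big)P_++\Big(\frac{t}{q_-}-\frac12\Big)P_-.$$
The coefficients in the last two parentheses are positive, and $1/q_++1/q_-=4/m$. By \eqref{Ci}, the right-hand side is therefore at least
$$\frac{\sigma}{2}\Big(\frac{4t}{m}-1-\tau\Big)\geq\frac{\sigma(4t-1-\tau)}{2m}=\frac{(3-\tau)\sigma}{4m},$$
where we used $1+\tau\geq0$ and $m\leq1$.
\end{proof}

Suppose that $B_L(p)$ is compact and contained in $\inter\Omega$. Since $M$ is noncompact, the set of points at $g$-distance $L$ from $p$ is nonempty. Let $\gamma$ be a $\hat g$-shortest curve from $p$ to this set. It lies in $B_L(p)$, it is a minimizing geodesic of $(\inter\Omega,\hat g)$, and its $g$-length is at least $L$. We call it a \emph{shortest exit} from $B_L(p)$. If $\hat s$ denotes its $\hat g$-arc length, then the second variation of length gives
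\begin{equation}\label{geo}
\int_{\gamma}\hat Kv^2\,d\hat s\leq\int_{\gamma}\Big(\frac{dv}{d\hat s}\Big)^2d\hat s
\end{equation}
for every Lipschitz function $v$ that vanishes at the endpoints of $\gamma$.

\subsection{Radius and Systole}

\begin{proposition}\label{IR}
Let $(P_+,P_-)$ be a stable pair on $M$ satisfying \eqref{Ci} for constants $\sigma>0$ and $-1\leq\tau<3$. If $B_L(p)$ is compact, then $L\leq R(\sigma,\tau)$.
\end{proposition}

\begin{proof}
Since $M$ is diffeomorphic to the plane, there is a disk $\Omega$ with $B_L(p)\subset\inter\Omega$. Take potentials on $\Omega$ and a shortest exit $\gamma$ from $B_L(p)$. We parametrize $\gamma$ by $g$-arc length $s\in[0,\ell]$, where $\ell\geq L$, and denote $d/ds$ by a prime. As $d\hat s=e^{\Gamma}ds$, inequality \eqref{geo} and Lemma \ref{Curv} give
$$\int_0^{\ell}e^{-\Gamma}\Big(t(h')^2+\frac{(3-\tau)\sigma}{4m}\Big)v^2\,ds\leq\int_0^{\ell}e^{-\Gamma}(v')^2\,ds.$$
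We choose $v=e^{th}\zeta$ with $\zeta=\sin(\pi s/\ell)$. By \eqref{alg} we have $e^{2th-\Gamma}=(m/4)^t$, and thus
$$\int_0^{\ell}m^t\Big(t(h')^2+\frac{(3-\tau)\sigma}{4m}\Big)\zeta^2\,ds\leq\int_0^{\ell}m^t(\zeta'+th'\zeta)^2\,ds.$$
The Cauchy--Schwarz inequality gives $(\zeta'+th'\zeta)^2\leq(\zeta')^2/(1-t)+t(h')^2\zeta^2$, so the terms with $h'$ cancel. Since $1-t=(3-\tau)/8$, we are left with
$$\frac{(3-\tau)^2\sigma}{32}\int_0^{\ell}m^{t-1}\zeta^2\,ds\leq\int_0^{\ell}m^t(\zeta')^2\,ds.$$
Now $m^t\leq1\leq m^{t-1}$. Hence $(3-\tau)^2\sigma/32\leq\pi^2/\ell^2$, that is, $\ell\leq R(\sigma,\tau)$.
\end{proof}

The next example shows that the restriction $\tau<3$ is necessary.

\begin{example}\label{Ex}
\emph{A complete stable minimal plane in a 4-manifold satisfying \eqref{C} with $\sigma=1/2$ and $\tau=3$.}

Let $g_0$ be the product metric on $\mathbb{H}^2\times\mathbb{S}^2$, with factors of curvature $-1$ and $1$. It is locally conformally flat and has zero scalar curvature. Let $r$ be the distance from a fixed point of $\mathbb{S}^2$. On $N=\{r<r_0\}$, with $r_0>0$ small, consider the metric $w^2g_0$, where
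$$w=1-\frac{r^2}{16}-r^4.$$
Its Weyl tensor vanishes. Thus every orthonormal frame satisfies
$$I=S/3,\qquad\Ric(e_1,e_1)+\Ric(e_2,e_2)=2R_{1212}+S/3,$$
where $S$ is the scalar curvature. The formula for a conformal change gives
$$\frac S3=-2w^{-3}\big(w_{rr}+w_r\cot r\big)=\frac12+\Big(32+\frac1{96}\Big)r^2+O(r^4).$$
The planes tangent to the factor $\mathbb{H}^2$ have sectional curvature
$$K_{\mathbb{H}}=-w^{-2}-w^{-4}w_r^2=-1-\frac{9}{64}r^2+O(r^4).$$
By conformal flatness, the sectional curvature of any plane is the trace of the Schouten tensor on it. By symmetry, the tangent plane of $\mathbb{H}^2$ is an eigenspace of this tensor. At $r=0$ its eigenvalue is $-1/2$, while the other two eigenvalues equal $5/8$. Hence $K_{\mathbb{H}}$ is the least sectional curvature when $r$ is small. It follows that, for small $r_0$,
$$I\geq\frac12\qquad\text{and}\qquad\Ric(e_1,e_1)+\Ric(e_2,e_2)\geq2K_{\mathbb{H}}+\frac S3\geq-\frac32\qquad\text{on } N.$$
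The surface $\{r=0\}$ is a totally geodesic hyperbolic plane with a parallel normal frame. Every plane spanned by a tangent and a normal vector has curvature $-1/2+5/8=1/8$. Therefore
$$Q(\xi)=\int_{\mathbb{H}^2}\Big(|\nabla^{\perp}\xi|^2-\frac14|\xi|^2\Big)\geq0,$$
since the bottom of the spectrum of $\mathbb{H}^2$ is $1/4$.
\end{example}

\noindent\emph{Proof of Theorem \ref{Rad}:}
By Lemmas \ref{PP} and \ref{SP}, the functions $P_{\pm}$ form a stable pair on $M=\inter D$ that satisfies \eqref{Ci}. If $L<\dist_D(p,\partial D)$, then $B_L(p)$ is a compact subset of $M$, and Proposition \ref{IR} gives $L\leq R(\sigma,\tau)$. The last assertion follows by considering large geodesic disks in the surface of Example \ref{Ex}.
\qed
\medskip

\noindent\emph{Proof of Theorem \ref{Sys}:}
The surface $M$ is not simply-connected. Indeed, it is not a sphere by \cite{MM}, and it is not a plane by Lemma \ref{SP} and Proposition \ref{IR}. By completeness, there is a shortest noncontractible loop based at any given $p\in M$.

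Suppose that its length exceeds $2R(\sigma,\tau)$. Choose $L'>L>R(\sigma,\tau)$ such that $2L'$ is less than this length. Every loop at $p$ in $B_{L'}(p)$ is homotopic to a product of loops at $p$ of length at most $2L'+\varepsilon$, for any $\varepsilon>0$, and is therefore contractible in $M$. Take a compact connected domain $\Omega_0$ with smooth boundary such that
$$B_L(p)\subset\inter\Omega_0\subset\Omega_0\subset B_{L'}(p).$$
Each boundary circle of $\Omega_0$ is contractible, and hence bounds a disk in $M$ (cf. \cite[Thm. 1.7]{Ep}). If none of these disks contained $\Omega_0$, then $M$ would be obtained by attaching them to $\Omega_0$. The trivial homomorphism $\pi_1(\Omega_0)\to\pi_1(M)$ would then be onto, which is impossible. So some disk $D\subset M$ contains $\Omega_0$. The restriction of $f$ to $D$ is stable and $\dist_D(p,\partial D)\geq L$. This contradicts Theorem \ref{Rad}.
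\qed

\section{Complete Surfaces}\label{s5}

We now let the disk $\Omega$ exhaust $M$. In general, one of the potentials may dominate the other in the limit. The following lemma shows that this can happen only if $P_+$ or $P_-$ vanishes identically.

We use the compactness theorem for superharmonic functions (cf. \cite[Thm. 4.1.9]{Ho}): a sequence of nonnegative superharmonic functions on a plane domain either tends to $+\infty$ locally uniformly, or has a subsequence that converges in $L^1_{\rm loc}$. In the second case, a further subsequence converges almost everywhere to a finite limit. The theorem applies to domains in $M$, since $M$ is conformally equivalent to the plane or the unit disk.

\begin{lemma}\label{Lim}
Let $(P_+,P_-)$ be a stable pair on $M$. Let $U$ be a relatively compact domain on which neither $P_+$ nor $P_-$ vanishes identically. Then:
\begin{enumerate}
\item[(i)] There are an exhaustion of $M$ by disks $\Omega_n$ with $\overline U\subset\inter\Omega_n$, potentials $\Theta^n_{\pm}$ on $\Omega_n$, and a point $p\in U$, such that $h_n\geq0$ on $U$ and both sequences $x^n_{\pm}(p)$ are bounded.
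\item[(ii)] The surface $M$ is conformally equivalent to the unit disk.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an increasing exhaustion with $\overline U\subset\inter\Omega_1$, and normalize the potentials by $\min_{\overline U}h_n=0$. The positive superharmonic functions $e^{h_n/2}$ on $\inter\Omega_1$ do not tend to infinity uniformly on $\overline U$. After passing to a subsequence, $h_n$ therefore has a finite limit almost everywhere on $U$.

By \eqref{alg}, the superharmonic functions $x^n_{\pm}$ are nonnegative on $U$. Passing to a further subsequence, each of the two sequences either tends to $+\infty$ on $U$, or has a finite limit almost everywhere on $U$. Again by \eqref{alg}, they cannot both tend to $+\infty$. Thus
$$\Lambda=\lim_{n\to\infty}\Theta^n_+/\Theta^n_-\in[0,+\infty]$$
exists almost everywhere on $U$. It is identically $+\infty$ if $x_+^n$ diverges, and identically $0$ if $x_-^n$ diverges.

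Let $\chi\in C_c^{\infty}(M)$ be equal to $1$ on $U$. For large $n$, inequality \eqref{DI2} gives
$$\int_U\Big(P_+\frac{\Theta^n_-}{\Theta^n_+}+P_-\frac{\Theta^n_+}{\Theta^n_-}\Big)\leq\int_M\Big(2\chi\<d\chi,dh_n\>-\frac12\chi^2|dh_n|^2\Big)\leq2\int_M|d\chi|^2.$$
By Fatou's lemma,
\begin{equation}\label{Fat}
\int_{U\cap\{P_+>0\}}P_+\Lambda^{-1}+\int_{U\cap\{P_->0\}}P_-\Lambda\leq2\int_M|d\chi|^2.
\end{equation}
Both domains of integration have positive measure, so neither of the sequences $x^n_{\pm}$ diverges. Almost every $p\in U$ now has the property required in (i).

Moreover, the left-hand side of \eqref{Fat} is a positive number independent of $\chi$. In the plane, the Dirichlet integral of $\chi$ can be made arbitrarily small. This proves (ii).
\end{proof}

\begin{proposition}\label{Rig}
Let $(P_+,P_-)$ be a stable pair on a complete surface $M$, satisfying \eqref{Ci} for a function $\sigma\geq0$ and a constant $-1\leq\tau<3$. Then $P_+\equiv0$ or $P_-\equiv0$.
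\end{proposition}

\begin{proof}
Suppose that neither function vanishes identically, and take $U$, $\Omega_n$, $\Theta^n_{\pm}$ and $p$ as in Lemma \ref{Lim}. Let $z$ be a conformal diffeomorphism of $M$ onto the unit disk with $z(p)=0$, and write $g=\lambda^2|dz|^2$. Let $\Gamma_n$ be defined by \eqref{hat}. Then
$$T_0=\sup_n\lambda(p)e^{\Gamma_n(p)}<\infty.$$
Fix $r_0>0$ with $B_{r_0}(p)\subset U$, and let $L>r_0$ be arbitrary. By completeness, $B_L(p)$ is compact, so it lies in $\inter\Omega_n$ for some $n$. We fix this $n$ and drop it from the notation. Let $\gamma$ be a shortest exit from $B_L(p)$, and let $T$ be its $\hat g$-length.

We claim that $T\leq T_0$. Let $\hat r$ be the $\hat g$-distance from $p$. The set $W=\{\hat r<T\}$ is contained in $B_L(p)$, and so has compact closure. By Lemma \ref{Curv} we have $\hat K\geq0$, and the Laplacian comparison theorem shows that $\log\hat r$ is superharmonic on $W\smallsetminus\{p\}$. The function $\log(\hat r/|z|)$ extends continuously to $p$, with value $\log(\lambda(p)e^{\Gamma(p)})$, and is therefore superharmonic on $W$. On $\partial W$ it is at least $\log T$, since $|z|<1$. The claim follows from the minimum principle.

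Next, we bound $h$ from below along $\gamma$. We parametrize $\gamma$ without its final point by $\nu\in[0,\infty)$, where $T-\hat s=Te^{-\nu}$, and denote $d/d\nu$ by a dot. By Lemma \ref{Curv}, $\hat K\geq t(dh/d\hat s)^2$ along $\gamma$. Let $\zeta(\nu)$ be a compactly supported Lipschitz function with $\zeta(0)=0$. Taking $v=(T-\hat s)^{1/2}\zeta$ in \eqref{geo}, we obtain
\begin{equation}\label{Hardy}
t\int_0^{\infty}\dot h^2\zeta^2\,d\nu\leq\int_0^{\infty}\Big(\dot\zeta-\frac12\zeta\Big)^2d\nu=\int_0^{\infty}\Big(\dot\zeta^2+\frac14\zeta^2\Big)d\nu.
\end{equation}

From \eqref{alg} we have $\Gamma\geq2th$ everywhere. In particular, $\hat g\geq g$ on $U$, so the arc $\{\hat s\leq r_0\}$ of $\gamma$ stays in $B_{r_0}(p)$. Put $\delta=r_0/T_0$. Since $\hat s\leq T\nu\leq T_0\nu$, it follows that $h\geq0$ for $0\leq\nu\leq\delta$.

For $b>\delta$, let $\zeta$ be the piecewise linear function that rises from $0$ to $1$ on $[0,\delta]$, equals $1$ on $[\delta,b]$, and falls to $0$ on $[b,b+1]$. With $C=5+4/\delta$, inequality \eqref{Hardy} gives
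$$t\int_{\delta}^b\dot h^2\,d\nu\leq\frac1\delta+1+\frac{b+1}{4}=\frac{b+C}{4}.$$
By the Cauchy--Schwarz inequality, $h(b)\geq-(b+C)/(2\sqrt t)$. Hence $\Gamma\geq-\sqrt t\,(\nu+C)$ for all $\nu\geq0$. Since $t<1$, the $g$-length of $\gamma$ satisfies
$$L\leq\int_{\gamma}e^{-\Gamma}d\hat s\leq T_0\int_0^{\infty}e^{\sqrt t(\nu+C)-\nu}\,d\nu=\frac{T_0\,e^{C\sqrt t}}{1-\sqrt t}.$$
The right-hand side does not depend on $L$ or $n$. As $L$ is arbitrary, this is a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem \ref{FCS}:}
We may assume that $M$ is simply-connected. We claim that $P_+\equiv0$ or $P_-\equiv0$. If $M$ is noncompact, this follows from Lemmas \ref{PP} and \ref{SP} and Proposition \ref{Rig}. If $M$ is a sphere, then the complement of a point is stable and conformally equivalent to the plane, and the claim follows from Lemmas \ref{SP} and \ref{Lim}(ii).

After reversing the orientation of the normal bundle if necessary, we have $P_+\equiv0$. Since $I^+\geq0$, Lemma \ref{PP} gives $\Hh^+\equiv0$ and $I^+\equiv0$. These are the two assertions of the theorem.
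\qed
\medskip

\noindent\emph{Proof of Corollary \ref{Kah}:}
Complex curves in K\"ahler manifolds are stable, and their covers are again complex curves.

For the converse, let $\mathcal{J}$ be the complex structure of $N$, and orient $N$ by $\mathcal{J}$. The Ricci curvature and the scalar curvature $S$ are positive. Let $\mathcal{R}$ be the curvature operator. For an orthonormal frame, the unit 2-vector $\varphi=(e_1\wedge e_2+e_3\wedge e_4)/\sqrt2$ lies in $\Lambda^2_+$ or $\Lambda^2_-$, according to the orientation of the frame. By the first Bianchi identity, $I(e_1,e_2,e_3,e_4)$ is twice the trace of $\mathcal{R}$ on the orthogonal complement of $\varphi$ in this space. In particular, it depends only on $\varphi$.

On $\Lambda^2_+$, the quadratic form of $\mathcal{R}$ is $S/4$ times the square of the component along the unit K\"ahler 2-vector. Thus every positively oriented frame has
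$$I=\frac S2\big(1-\<\mathcal{J}e_1,e_2\>^2\big).$$
Every unit element of $\Lambda^2_-$ comes from a frame of the form $\{X,\mathcal{J}X,\mathcal{J}Y,Y\}$, for which $I=4\<R(X,\mathcal{J}X)\mathcal{J}Y,Y\>>0$. Hence $I\geq0$, with equality only if $e_1$ and $e_2$ span a complex line. By Theorem \ref{FCS}, all tangent planes of the surface are complex lines.
\qed

\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{Ca} P. Castillon, \emph{An inverse spectral problem on surfaces}, Comment. Math. Helv. \textbf{81} (2006), 271--286.

\bibitem{CW} T.-K. A. Chow and Y. Wang, \emph{Rigidity and flexibility under positive isotropic curvature}, arXiv:2609.11702.

\bibitem{Ep} D. B. A. Epstein, \emph{Curves on 2-manifolds and isotopies}, Acta Math. \textbf{115} (1966), 83--107.

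\bibitem{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three-manifolds}, Invent. Math. \textbf{82} (1985), 121--132.

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem{Fr} A. Fraser, \emph{Fundamental groups of manifolds with positive isotropic curvature}, Ann. of Math. (2) \textbf{158} (2003), 345--354.

\bibitem{FS} A. Fraser and R. Schoen, \emph{Stability and largeness properties of minimal surfaces in higher codimension}, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1734.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Gr} M. Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, Functional analysis on the eve of the 21st century, Vol. II, Progr. Math. \textbf{132}, Birkh\"auser, Boston, 1996, 1--213.

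\bibitem{GL} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, Berlin, 1983.

\bibitem{JT} A. Jaffe and C. Taubes, \emph{Vortices and monopoles}, Birkh\"auser, Boston, 1980.

\bibitem{LW} C. Li and Y. Wang, \emph{Holomorphicity and sharp systolic estimates for stable minimal surfaces}, arXiv:2611.41897.

\bibitem{Li} M. Li, \emph{On complete stable minimal surfaces in 4-manifolds with positive isotropic curvature}, arXiv:1011.1719.

\bibitem{LWZ} Y. Li, Y. Wu and J. Zhou, \emph{Complete stable minimal surfaces in $\R^4$ are holomorphic}, arXiv:2612.21105.

\bibitem{Mi} M. J. Micallef, \emph{Stable minimal surfaces in Euclidean space}, J. Differential Geom. \textbf{19} (1984), 57--84.

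\bibitem{MM} M. J. Micallef and J. D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. (2) \textbf{127} (1988), 199--227.

\bibitem{MW} M. J. Micallef and J. G. Wolfson, \emph{The second variation of area of minimal surfaces in four-manifolds}, Math. Ann. \textbf{295} (1993), 245--267.

\bibitem{Sc} R. Schoen, \emph{Minimal submanifolds in higher codimension}, Mat. Contemp. \textbf{30} (2006), 169--199.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{The existence of a black hole due to condensation of matter}, Comm. Math. Phys. \textbf{90} (1983), 575--579.

\bibitem{SiY} Y.-T. Siu and S.-T. Yau, \emph{Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. \textbf{59} (1980), 189--204.

\end{thebibliography}

\end{document}
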